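\documentclass{amsart}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\conn}{\leftrightarrow}
\newcommand{\dconn}{\overset{*}{\leftrightarrow}}
\DeclareMathOperator{\rk}{rk}

\title[The Critical Surface of Inhomogeneous Bow-Tie Lattices]{The Critical Surface of Percolation and the Random-Cluster Model on Inhomogeneous and Asymmetric Bow-Tie Lattices}
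\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study bond percolation on the bow-tie lattice with five independent edge probabilities.
Scullard and Ziff proposed a formula for its critical surface in 2008.
Ziff, Scullard, Wierman and Sedlock proved the formula on part of the surface, and conjectured that their derivation stays correct where it calls for edges of negative probability.
In this paper, we prove this conjecture, together with its analogue for the random-cluster model with any cluster weight $q\geq 1$.
More generally, we place two arbitrary finite networks, which need not be planar, in the two kinds of triangles of the bow-tie lattice, and show that the phase of the resulting model is decided by a product of two explicit ratios.
The proof composes local moves with signed weights into an exact duality between two probability measures.
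\end{abstract}

\maketitle

\section{Introduction}

The \emph{bow-tie lattice} is the plane graph with vertex set $\Z^2\cup(\Z+\frac12)^2$ in which each point of $(\Z+\frac12)^2$ is joined to the four nearest points of $\Z^2$, and each point of $\Z^2$ is also joined to its two horizontal neighbors in $\Z^2$.
Up to translation it has five edges.
In \emph{inhomogeneous bond percolation}, the edges are open independently, with probabilities $p,r,s,t,u$ as in Figure~\ref{fig:bowtie}.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.4]
\foreach \i in {0,1,2}{\foreach \j in {0,1}{
  \filldraw[fill=blue!12] (\i,\j)--(\i+1,\j)--(\i+0.5,\j+0.5)--cycle;
  \filldraw[fill=orange!25] (\i,\j+1)--(\i+1,\j+1)--(\i+0.5,\j+0.5)--cycle;}}
\begin{scope}[shift={(4,0)}]
  \filldraw[fill=blue!12] (0,0)--(2,0)--(1,1)--cycle;
  \filldraw[fill=orange!25] (0,2)--(2,2)--(1,1)--cycle;
  \node at (0.35,0.6) {$p$}; \node at (1.65,0.6) {$r$};
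  \node at (1.65,1.4) {$s$}; \node at (0.35,1.4) {$t$};
  \node at (1,-0.15) {$u$}; \node at (1,2.15) {$u$};
\end{scope}
\begin{scope}[shift={(7,0)}]
  \filldraw[fill=blue!12] (0,0)--(2,0)--(1,1)--cycle;
  \filldraw[fill=orange!25] (0,2)--(2,2)--(1,1)--cycle;
  \node at (1,0.75) {$a$}; \node at (0.38,0.15) {$b$}; \node at (1.62,0.15) {$c$};
  \node at (1,1.25) {$a$}; \node at (1.62,1.85) {$b$}; \node at (0.38,1.85) {$c$};
  \node at (1,0.3) {$G$}; \node at (1,1.7) {$H$};
\end{scope}
\end{tikzpicture}
\caption{Left: the bow-tie lattice. Middle: the five edge probabilities. Right: the labels of the corners of the two kinds of triangles.}\label{fig:bowtie}
\end{figure}

Critical surfaces are known exactly for very few lattices, the classical cases being the square, triangular and hexagonal lattices \cite{SE,Kesten}.
In \cite{Wierman}, Wierman added the homogeneous bow-tie lattice to this list.
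He split each horizontal edge into two parallel edges, one for each adjacent triangle, and found that the threshold is the root of $1-p-6p^2+6p^3-p^5$ in $(0,1)$.
The method later grew into a criterion for self-dual arrangements of triangles: such a model is critical if, in each triangle, the three corners are as likely to be all connected as to be all separated \cite{Ziff,CL}.
Bollob\'as and Riordan \cite{BR} proved this criterion in great generality.

In \cite{SZ}, Scullard and Ziff proposed that the critical surface of the five-parameter model is
\begin{equation}\label{eq:SZ}
(p+r-pr)(s+t-st)=(1-u)(1-pr)(1-st).
\end{equation}
For $u=0$, this is Wu's formula for the checkerboard lattice \cite{Wu}.
Ziff, Scullard, Wierman and Sedlock \cite{ZSWS} observed that \eqref{eq:SZ} is what the triangle criterion gives if the horizontal edge is split into edges of probabilities
\[
u_1=\frac{1-p-r}{1-pr}\qquad\text{and}\qquad u_2=\frac{1-s-t}{1-st}.
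\]
With \cite{BR}, this proves \eqref{eq:SZ} when $p+r\leq1$ and $s+t\leq1$.
They also deduced the case $u=0$ from the theorem of Grimmett and Manolescu on isoradial graphs \cite{GM}.
On the rest of the surface, $u_1$ or $u_2$ is negative.
They conjectured that \eqref{eq:SZ} holds there too, and that the same use of negative probabilities gives the correct thresholds of \emph{asymmetric} bow-tie lattices, whose two kinds of triangles contain different networks.

The same question arises for the Potts model and the \emph{random-cluster model}.
On a finite graph with edge weights $v_e$, the latter gives a set $\omega$ of open edges a probability proportional to $q^{k(\omega)}\prod_{e\in\omega}v_e$, where $k(\omega)$ is the number of clusters.
Percolation is the case $q=1$, with $v_e=p_e/(1-p_e)$.
The triangle criterion for the Potts model goes back to Wu and Lin \cite{WL}.
Ding, Wang and Li \cite{DWL} applied it to bow-tie lattices, and Scullard and Jacobsen \cite{SJ} treated the inhomogeneous and asymmetric cases by physical arguments.
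Rigorous results include the critical points of the three classical lattices \cite{BD} and of isoradial graphs \cite{DLM} for $q\geq1$, and those of all periodic planar graphs for $q=2$ \cite{CD}.

Our first result settles the five-parameter problem for every $q\geq1$.
We call a model \emph{subcritical} if connection probabilities decay exponentially even under wired boundary conditions, and \emph{supercritical} if there is an infinite cluster even under free boundary conditions.
We call it \emph{critical} if multiplying all edge weights by $\lambda$ makes it subcritical for every $\lambda\in(0,1)$ and supercritical for every $\lambda>1$.
Precise definitions are in Section~\ref{subsec:measures}.

\begin{theo}\label{theo:five}
Let $q\geq1$.
Give the edges marked $p,r,s,t$ in Figure~\ref{fig:bowtie} the weights $v_1,v_2,v_3,v_4>0$, and give the horizontal edges the weight $v_5\geq0$.
The random-cluster model is subcritical, critical or supercritical according as
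\[
\frac{(1+v_5)(v_1+v_2+v_1v_2)(v_3+v_4+v_3v_4)}{(q+v_1+v_2)(q+v_3+v_4)}
\]
is less than, equal to or greater than $1$.
In particular, \eqref{eq:SZ} is the critical surface of bond percolation in the whole range $p,r,s,t\in(0,1)$, $u\in[0,1)$.
\end{theo}

Our second result, which contains the first, covers the asymmetric lattices.
A \emph{generator} is a finite connected graph $G$, not necessarily planar, with positive edge weights and three distinct marked vertices $a,b,c$, its \emph{terminals}.
For a partition $\pi$ of the terminals, let
\begin{equation}\label{eq:weights}
w_G(\pi)=\sum_{\omega} q^{\kappa(\omega)}\prod_{e\in\omega}v_e .
\end{equation}
Here $\omega$ runs over the edge sets of $G$ whose clusters induce $\pi$ on the terminals, and $\kappa(\omega)$ counts the clusters without a terminal.
We write $A,B_a,B_b,B_c,C$ for the values of $w_G$ at $a|b|c$, $a|bc$, $b|ac$, $c|ab$, $abc$, respectively, and we set
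\[
\rho(G)=\frac{C+B_b+B_c}{qA+B_b+B_c}.
\]
For percolation, this ratio is
\begin{equation}\label{eq:rho-perc}
\rho(G)=\frac{\mathbb{P}(a\text{ is connected in }G\text{ to }b\text{ or to }c)}{\mathbb{P}(b\text{ is not connected in }G\text{ to }c)}.
\end{equation}

Given two generators $G$ and $H$, the \emph{parallel} bow-tie lattice is obtained by replacing the upward triangles by copies of $G$ and the downward triangles by copies of $H$, as in Figure~\ref{fig:bowtie}.
The \emph{alternating} bow-tie lattice is obtained by exchanging the roles of $G$ and $H$ in every second column.
Both arrangements come from \cite{ZSWS}.

\begin{theo}\label{theo:main}
Let $q\geq1$, and let $G$ and $H$ be generators.
On both the parallel and the alternating bow-tie lattice, the random-cluster model is subcritical, critical or supercritical according as
\[
\rho(G)\rho(H)<1,\qquad \rho(G)\rho(H)=1\qquad\text{or}\qquad \rho(G)\rho(H)>1.
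\]
In the critical case, the free measure has no infinite cluster, and the wired one-arm probability $\theta_n$ defined in \eqref{eq:theta} is at least $1/(2n+4)$ for all $n\geq1$.
\end{theo}

For $G=H$, the critical condition reduces to the triangle criterion $C=qA$.
For integers $q\geq2$ and $v_e=e^{K_e}-1$, the theorem gives the critical surface of the ferromagnetic Potts model with couplings $K_e$, by the usual coupling of the two models \cite[Chapter~1]{Grimmett}.
For $q=1$, the absence of an infinite cluster at criticality is the subject of the recent preprint \cite{OAI} on general quasi-transitive graphs, which we do not use.

The idea of passing an edge of negative weight from one triangle to its neighbor is due to \cite{ZSWS}.
The difficulty is that the resulting model is not a probability measure, so no theorem on self-dual percolation applies to it.
We combine this move with a second one at the common tip of two triangles.
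Each move alone may create negative weights, but the two together lead to a nonnegative model, whose planar dual is again a random-cluster model with the original generators.
The sharpness theorem of Duminil-Copin, Raoufi and Tassion \cite{DRT} and Sheffield's non-coexistence theorem \cite{Sheffield} then locate the transition.

\textbf{Outline of the paper.}
Section~\ref{sec:objects} defines the lattices and the measures.
In Section~\ref{sec:moves}, we introduce the two local moves and show that they preserve connection probabilities.
In Section~\ref{sec:duality}, we derive the duality between wired and free measures.
In Section~\ref{sec:critical}, we turn this duality into a sufficient condition for criticality.
Theorems~\ref{theo:five} and~\ref{theo:main} are proved in Section~\ref{sec:proofs}.

\section{Bow-tie lattices and their random-cluster measures}\label{sec:objects}

\subsection{Fillings of the triangles}
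We call the points of $\Z^2$ \emph{nodes}.
The triangles of the bow-tie lattice, with their labeled corners, are
\begin{align*}
\tau_{i,2j}&\colon\quad a=(i+\tfrac12,j+\tfrac12),\quad b=(i,j),\quad c=(i+1,j),\\
\tau_{i,2j+1}&\colon\quad a=(i+\tfrac12,j+\tfrac12),\quad b=(i+1,j+1),\quad c=(i,j+1),
\end{align*}
for $i,j\in\Z$.
We call $a$ the \emph{tip} and $bc$ the \emph{base}.
The triangles $\tau_{i,k}$ and $\tau_{i,k+1}$ have the same tip if $k$ is even, and the same base if $k$ is odd.
Every tip belongs to exactly two triangles.

\begin{defi}
A \emph{filling} is a family $\bG=(G_{i,k})_{i,k\in\Z}$ of generators such that, for some $M\geq1$, we have $G_{i+M,k}=G_{i,k+2M}=G_{i,k}$ for all $i,k$.
The weighted graph $L(\bG)$ is formed from disjoint copies of the $G_{i,k}$ by identifying the terminals of $G_{i,k}$ with the corners of $\tau_{i,k}$ that have the same labels.

The filling is \emph{balanced} if
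\[
\rho(G_{i,k})\,\rho(G_{i,k+1})=1\qquad\text{for all }i,k.
\]
Its \emph{shift} $\bG^+$ is given by $G^+_{i,k+1}=G_{i,k}$.
For $\lambda>0$, we write $\lambda\bG$ for the filling in which all edge weights are multiplied by $\lambda$.
\end{defi}

The graph $L(\bG)$ is connected and locally finite, and $M\Z^2$ acts on it with finitely many orbits.
The parallel lattice has $G_{i,k}=G$ for even $k$ and $G_{i,k}=H$ for odd $k$.
For the alternating lattice, the parity of $i+k$ is used instead.

\subsection{Free and wired measures}\label{subsec:measures}
Throughout, $q\geq1$ is fixed.
For a finite set $F$ of triangles, let $\phi^0_{\bG,F}$ be the random-cluster measure on the union of the generators placed in $F$.
For a node $x$ and $n\geq1$, let $F(x,n)$ be the set of triangles contained in the square $x+[-n,n]^2$, and let $\partial(x,n)$ be the set of nodes on the boundary of this square.
These nodes are the only corners that $F(x,n)$ shares with other triangles.
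Let $\phi^1_{\bG,x,n}$ be the random-cluster measure on the generators in $F(x,n)$, with $\partial(x,n)$ counted as a single vertex.
We set
\begin{equation}\label{eq:theta}
\theta_n=\theta_n(\bG)=\max_{x\in\Z^2}\ \phi^1_{\bG,x,n}\bigl(x\conn\partial(x,n)\bigr).
\end{equation}

We use the following standard facts.
They are proved in \cite[Chapters~3--5]{Grimmett} for $\Z^d$, and the proofs are the same for periodic weighted graphs.
Inequalities between measures refer to stochastic domination.
\begin{enumerate}[label=(F\arabic*)]
\item The measures $\phi^0_{\bG,F}$ increase with $F$ to a measure $\phi^0_\bG$ on $L(\bG)$, and the measures $\phi^1_{\bG,x,n}$ decrease with $n$ to a measure $\phi^1_\bG\geq\phi^0_\bG$.
Both limits depend only on the weighted graph $L(\bG)$.
All these measures increase with the edge weights.
\item The measure $\phi^0_\bG$ is positively associated, is invariant and ergodic under $M\Z^2$, and has finite energy.
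It has at most one infinite cluster almost surely.
\item We have $\phi^0_{\lambda\bG}=\phi^1_{\lambda\bG}$ for all but countably many $\lambda$.
Hence $\phi^1_{\lambda\bG}\leq\phi^0_\bG$ for every $\lambda<1$.
\end{enumerate}

\begin{defi}
A filling $\bG$ is \emph{subcritical} if $\theta_n(\bG)$ tends to zero exponentially fast, and \emph{supercritical} if $\phi^0_\bG$ has an infinite cluster almost surely.
It is \emph{critical} if $\lambda\bG$ is subcritical for all $\lambda\in(0,1)$ and supercritical for all $\lambda>1$.
\end{defi}

By ergodicity, if $\bG$ is not supercritical, then $\phi^0_\bG$ almost surely has no infinite cluster.

\section{Local moves with signed weights}\label{sec:moves}

This section has two steps.
We first factor the duality transformation of one triangle into two linear maps (Lemma~\ref{lemm:factor}).
We then show that, in a balanced filling, the maps of neighboring triangles cancel (Proposition~\ref{prop:moves}).

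\subsection{Operators on a single triangle}
A \emph{state} of a triangle is a partition of its three corners.
A \emph{weight vector} is a real function on the five states, written $w=(A,B_a,B_b,B_c,C)$ as in the introduction.
Its entries may be negative.

\begin{defi}
For a weight vector $w$, let
\begin{align*}
w^*&=(C/q,\ B_a,\ B_b,\ B_c,\ qA),\\
Jw&=(0,\ A+B_a,\ 0,\ 0,\ B_b+B_c+C),\\
Dw&=(qA+B_b+B_c,\ qB_a+C,\ 0,\ 0,\ 0).
\end{align*}
For $z>0$, define the linear maps $P_z=I+(z-1)J$ and $S_z=I+\frac{z-1}{q}D$.
\end{defi}

The maps $J$ and $D$ are the usual join and detach operators of the Temperley--Lieb algebra \cite{TL}.
The first merges the blocks of $b$ and $c$.
The second removes $a$ from its block, with a factor $q$ if $a$ was already a singleton.
Thus $P_z$ adds an edge of weight $z-1$ along the base, while $S_z$ plays the role of an edge in series at the tip.

\begin{lemm}\label{lemm:factor}
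We have $P_zP_{1/z}=S_zS_{1/z}=I$ for all $z>0$.
Moreover, if $G$ is a generator and $\rho=\rho(G)$, then
\[
w_G^*=P_{1/\rho}\,S_\rho\,w_G .
\]
\end{lemm}

\begin{exam}
Let $q=1$, and let $G$ be the path with edges $ab$ and $ac$, both of weight $\frac12$.
Then $\rho=\frac58$, and the two maps act as follows:
\[
w_G=\bigl(1,0,\tfrac12,\tfrac12,\tfrac14\bigr)\ \overset{S_{5/8}}{\longmapsto}\ \bigl(\tfrac14,-\tfrac3{32},\tfrac12,\tfrac12,\tfrac14\bigr)\ \overset{P_{8/5}}{\longmapsto}\ \bigl(\tfrac14,0,\tfrac12,\tfrac12,1\bigr)=w_G^* .
\]
The middle vector has a negative entry, but the last one does not.
\end{exam}

\begin{proof}[Proof of Lemma~\ref{lemm:factor}]
Put
\[
Y=C+B_b+B_c,\qquad N=qA+B_b+B_c,\qquad W=qA+qB_a+B_b+B_c+C .
\]
Then $(B_b,B_c,Y,N,W)$ is a system of linear coordinates on $\R^5$.
In these coordinates, $Jw$ is $(0,0,Y,0,W)$ and $Dw/q$ is $(0,0,0,N,W)$.
So $P_z$ multiplies $Y$ and $W$ by $z$, the map $S_z$ multiplies $N$ and $W$ by $z$, and the other coordinates are fixed.
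This gives the first assertion.

For a generator, we have $A>0$ and $C>0$, so $\rho=Y/N\in(0,\infty)$.
The vector $P_{1/\rho}S_\rho w_G$ has coordinates
\[
(B_b,B_c,Y/\rho,\rho N,W)=(B_b,B_c,N,Y,W),
\]
and these are the coordinates of $w_G^*$.
\end{proof}

\subsection{Moves between neighboring triangles}
Fix a node $x$ and $n\geq1$, and write $F=F(x,n)$ and $\partial=\partial(x,n)$.
Let $\pi=(\pi_\tau)_{\tau\in F}$ be a family of states.
Consider the smallest equivalence relation on the corners of $F$ that contains every $\pi_\tau$ and identifies all nodes of $\partial$.
We write $k(\pi)$ for its number of classes, and we call its restriction to the nodes the \emph{node pattern} of $\pi$.
For weight vectors $\bw=(w_\tau)_{\tau\in F}$ and a partition $\Pi$ of the nodes of the square, let
\[
Z_\Pi(\bw)=\sum_{\pi\text{ with node pattern }\Pi} q^{k(\pi)}\prod_{\tau\in F}w_\tau(\pi_\tau).
\]
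This is linear in each $w_\tau$.

An edge configuration of $L(\bG)$ gives each triangle a state, which records the connections made inside its generator.
By \eqref{eq:weights}, if $\bw$ consists of the weight vectors of the generators, then under $\phi^1_{\bG,x,n}$ the node pattern equals $\Pi$ with probability proportional to $Z_\Pi(\bw)$.

\begin{lemm}\label{lemm:moves}
Let $\bw$ be any family of weight vectors, and let $z>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If distinct $\tau,\tau'\in F$ have the same base, then replacing $(w_\tau,w_{\tau'})$ by $(P_zw_\tau,P_{1/z}w_{\tau'})$ changes no $Z_\Pi$.
\item If distinct $\tau,\tau'\in F$ have the same tip, then replacing $(w_\tau,w_{\tau'})$ by $(S_zw_\tau,S_{1/z}w_{\tau'})$ changes no $Z_\Pi$.
\item If both ends of the base of $\tau$ lie in $\partial$, then replacing $w_\tau$ by $P_zw_\tau$ multiplies every $Z_\Pi$ by $z$.
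\end{enumerate}
\end{lemm}

\begin{proof}
We display only the weight vectors of $\tau$ and $\tau'$.

(i) Merging the two ends of the base in $\pi_\tau$ generates the same equivalence relation as merging them in $\pi_{\tau'}$.
Hence $Z_\Pi(Jw,w')=Z_\Pi(w,Jw')$ for all $w,w'$.
By linearity, $Z_\Pi(P_zw,w')=Z_\Pi(w,P_zw')$.
Now take $w=w_\tau$ and $w'=P_{1/z}w_{\tau'}$.

(ii) In the same way, it is enough to prove that $Z_\Pi(Dw,w')=Z_\Pi(w,Dw')$.
Fix $\pi$, and let $a$ be the common tip.
Let $\varepsilon=1$ if $a$ is a singleton of $\pi_\tau$, let $\varepsilon=0$ otherwise, and define $\varepsilon'$ likewise from $\pi_{\tau'}$.
The point $a$ is not a node and belongs to no third triangle.
Therefore, detaching $a$ in $\pi_\tau$, in $\pi_{\tau'}$, or in both gives one and the same equivalence relation on the corners other than $a$.
Let $k_0$ be its number of classes.

If we detach $a$ in $\pi_\tau$, then there are $k_0+\varepsilon'$ classes in all, and $D$ contributes the factor $q^{\varepsilon}$.
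If we detach $a$ in $\pi_{\tau'}$, then there are $k_0+\varepsilon$ classes, and $D$ contributes $q^{\varepsilon'}$.
In both cases the power of $q$ is $q^{k_0+\varepsilon+\varepsilon'}$, and the node pattern is the same.
Summing over $\pi$ proves the claim.

(iii) The two ends of the base are already identified, so $Z_\Pi(Jw)=Z_\Pi(w)$.
\end{proof}

\begin{prop}\label{prop:moves}
Let $\bG$ be a balanced filling, let $\bw$ consist of the weight vectors of its generators in $F$, and let $\bw^*=(w_\tau^*)_{\tau\in F}$.
There is a constant $K>0$ such that $Z_\Pi(\bw^*)=K\,Z_\Pi(\bw)$ for every $\Pi$.
\end{prop}

\begin{proof}
Let $\rho_\tau$ be the ratio of the generator in $\tau$.
The triangles of $F$ split into pairs with a common tip, and $\rho_\tau\rho_{\tau'}=1$ for each pair.
By Lemma~\ref{lemm:moves}(ii), we may apply $S_{\rho_\tau}$ to every $w_\tau$ without changing $Z_\Pi$.

Next, apply $P_{1/\rho_\tau}$ in every triangle.
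A triangle whose base lies on the top or bottom side of the square contributes the factor $1/\rho_\tau$, by Lemma~\ref{lemm:moves}(iii).
The other triangles split into pairs with a common base, again with $\rho_\tau\rho_{\tau'}=1$, and Lemma~\ref{lemm:moves}(i) applies to each pair.
By Lemma~\ref{lemm:factor}, the final family of weight vectors is $\bw^*$.
\end{proof}

\section{A duality between wired and free measures}\label{sec:duality}

Here we show that the planar dual of the model with weights $\bw^*$ is the free model of the shifted filling (Theorem~\ref{theo:duality}).
We then draw two consequences in infinite volume.

\subsection{Dual connections}
Since the generators need not be planar, we define duality through the states.
Let $\Delta$ be the plane graph obtained from the bow-tie lattice by doubling every base, so that each triangle has three sides of its own.
The faces of $\Delta$ are the triangles, the digons and the quadrilaterals.
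We represent a digon by the midpoint of the base, and a quadrilateral by its center.

Let $h=(0,\frac12)$.
For a triangle $\tau$, let $a^*,b^*,c^*$ be the faces lying across the sides $bc$, $ac$, $ab$, respectively.
They are the corners of the \emph{dual triangle} $\tau^*$.
From the coordinates in Section~\ref{sec:objects}, we obtain
\begin{equation}\label{eq:shift}
\tau_{i,k}^*+h=\tau_{i,k+1}\qquad\text{and}\qquad \tau_{i,k+1}^*=\tau_{i,k}+h ,
\end{equation}
where $a^*,b^*,c^*$ are matched with $a,b,c$ in both identities.

\begin{defi}
Given a family of states $\pi$, declare a side of $\tau$ open if its ends lie in the same block of $\pi_\tau$.
This defines a configuration $\eta$ on $\Delta$.
Its dual $\eta^*$ consists of the dual edges that cross closed sides, and we write $\dconn$ for connection in $\eta^*$.
The \emph{dual state} $\pi_\tau^*$ is the partition of $\{a^*,b^*,c^*\}$ induced by the edges of $\eta^*$ that cross the sides of $\tau$.
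\end{defi}

Explicitly, the states
\[
a|b|c,\qquad a|bc,\qquad b|ac,\qquad c|ab,\qquad abc
\]
have the dual states
\[
a^*b^*c^*,\qquad a^*|b^*c^*,\qquad b^*|a^*c^*,\qquad c^*|a^*b^*,\qquad a^*|b^*|c^*,
\]
respectively.
When the states come from an edge configuration $\omega$ of $L(\bG)$, the configuration $\eta$ is an increasing function of $\omega$, and two corners are connected in $\eta$ exactly when they are connected in $\omega$.

\subsection{The duality in a square}
We keep the notation $F=F(x,n)$ and $\partial=\partial(x,n)$, and we put
\[
F^+=F^+(x,n)=\{\tau_{i,k+1}:\tau_{i,k}\in F\}.
\]
By \eqref{eq:shift}, the duals of the triangles in $F^+$ are the triangles of $F$ translated by $h$.
In particular, the event $\{x+h\dconn\partial+h\}$ depends only on the generators in $F^+$.

\begin{theo}\label{theo:duality}
Let $\bG$ be a balanced filling.
After translation by $h$, the node pattern under $\phi^1_{\bG,x,n}$ has the same law as the partition induced by dual connections under $\phi^0_{\bG^+,F^+}$, with the points of $\partial+h$ identified.
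In particular,
\begin{equation}\label{eq:duality}
\phi^1_{\bG,x,n}(x\conn\partial)=\phi^0_{\bG^+,F^+}(x+h\dconn\partial+h).
\end{equation}
\end{theo}

\begin{proof}
The weight vectors $w_\tau^*$ are nonnegative and nonzero, so there is a probability measure
\[
\mu(\pi)\ \propto\ q^{k(\pi)}\prod_{\tau\in F}w^*_\tau(\pi_\tau).
\]
By Proposition~\ref{prop:moves}, the node pattern has the same law under $\mu$ as under $\phi^1_{\bG,x,n}$.

We rewrite $\mu$ by Euler's formula.
Take the sides of the triangles in $F$, and merge the nodes of $\partial$ into one vertex through the exterior of the square.
This gives a connected plane graph, with $V$ vertices say.
Its faces are the triangles of $F$, together with one face for each point that is a corner of some $\tau^*$ with $\tau\in F$.
Indeed, the corners on the boundary of the square correspond to the gaps between consecutive nodes of $\partial$, and these gaps lie in distinct faces.

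Let $k^*(\pi)$ be the number of classes that the dual states $\pi_\tau^*$ generate on these corners, with no further identification.
Let $\rk(\pi_\tau)$ be $3$ minus the number of blocks of $\pi_\tau$, and let $n_j$ be the number of triangles with $\rk(\pi_\tau)=j$.
Then $\eta$ has $n_1+3n_2$ edges and $k(\pi)$ components.
Its dual has $k^*(\pi)+n_2$ components, because a triangular face is isolated in $\eta^*$ exactly when its state is $abc$.
Euler's formula gives
\[
k(\pi)=V-1-(n_1+3n_2)+(k^*(\pi)+n_2)=V-1+k^*(\pi)-\sum_{\tau\in F}\rk(\pi_\tau).
\]

Define states $\sigma$ on $F^+$ by giving $\tau_{i,k+1}$ the state $\sigma_{i,k+1}=\pi^*_{\tau_{i,k}}+h$.
This makes sense by \eqref{eq:shift}, and $\pi\mapsto\sigma$ is a bijection.
For $\tau=\tau_{i,k}$, the definition of $w^*$ reads
\[
w_\tau^*(\pi_\tau)=q^{\rk(\pi_\tau)-1}\,w_{G_{i,k}}(\sigma_{i,k+1}).
\]
Combining the last two displays with $G_{i,k}=G^+_{i,k+1}$, we find
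\[
\mu(\pi)\ \propto\ q^{k^*(\pi)}\prod_{\tau_{i,k}\in F^+}w_{G^+_{i,k}}(\sigma_{i,k}).
\]
Here $k^*(\pi)$ is the number of classes that $\sigma$ generates on the corners of $F^+$, with no boundary identification.
Thus $\sigma$ is distributed as the family of states under $\phi^0_{\bG^+,F^+}$.

Finally, by the second identity in \eqref{eq:shift} and the list of dual states, the dual states of $\sigma$ are the states $\pi_\tau$ translated by $h$.
So two nodes $y,y'$ are connected by $\pi$ exactly when $y+h\dconn y'+h$ for $\sigma$.
\end{proof}

\subsection{Consequences in infinite volume}

\begin{coro}\label{coro:infinite}
Let $\bG$ be a balanced filling.
For every node $x$ and every $n\geq1$, we have
\[
\phi^1_\bG(x\conn\infty)=\phi^0_{\bG^+}(x+h\dconn\infty)
\qquad\text{and}\qquad
\phi^0_{\bG^+}\bigl(x+h\dconn\partial(x,n)+h\bigr)\leq\theta_n(\bG).
\]
\end{coro}

\begin{proof}
Let $E_n=\{x\conn\partial(x,n)\}$ and $E_n^*=\{x+h\dconn\partial(x,n)+h\}$.
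The event $E_n$ is increasing in the configuration, the event $E_n^*$ is decreasing, and both shrink as $n$ grows.
For $m\leq n$, (F1) gives
\begin{align*}
\phi^1_\bG(E_n)&\leq\phi^1_{\bG,x,n}(E_n)\leq\phi^1_{\bG,x,n}(E_m),\\
\phi^0_{\bG^+}(E_n^*)&\leq\phi^0_{\bG^+,F^+(x,n)}(E_n^*)\leq\phi^0_{\bG^+,F^+(x,n)}(E_m^*).
\end{align*}
The two middle terms are equal by \eqref{eq:duality}, which proves the second assertion.
Letting $n\to\infty$ and then $m\to\infty$ shows that they converge to the two sides of the first assertion.
\end{proof}

\begin{prop}\label{prop:lower}
If $\bG$ is a balanced filling, then $\theta_n(\bG)+\theta_n(\bG^+)\geq 1/(n+2)$ for all $n\geq1$.
\end{prop}

\begin{proof}
Sample a configuration from $\phi^0_{\bG^+}$, and restrict $\eta$ to the triangles in the rectangle $[0,n]\times[0,n+1]$.
By planar duality, either $\eta$ connects the left and right sides of the rectangle, or $\eta^*$ connects a digon on the bottom side to a digon on the top side.

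In the first case, one of the $n+2$ nodes $x$ on the left side is connected to $\partial(x,n)$.
By (F1), each of these events has probability at most $\theta_n(\bG^+)$.

In the second case, the dual path passes through the center $(i,\frac12)$ of a quadrilateral just after its first triangle, and through a center $(i',n+\frac12)$ just before its last one, where $0\leq i,i'\leq n$.
So $x+h\dconn\partial(x,n)+h$ for one of the $n+1$ nodes $x=(i,0)$.
By Corollary~\ref{coro:infinite}, each of these events has probability at most $\theta_n(\bG)$.

Hence $1\leq(n+2)\theta_n(\bG^+)+(n+1)\theta_n(\bG)$.
\end{proof}

\section{From duality to criticality}\label{sec:critical}

The aim of this section is the following sufficient condition for criticality.

\begin{theo}\label{theo:critical}
Let $\bG$ be a balanced filling such that $L(\bG)$ and $L(\bG^+)$ are isomorphic as weighted graphs.
Then $\bG$ is critical, and $\phi^0_\bG$ almost surely has no infinite cluster.
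\end{theo}

As in the computation of planar critical points in \cite{DRT}, the proof needs two ingredients:
\begin{enumerate}
\item exponential decay strictly below the threshold (Lemma~\ref{lemm:sharp});
\item the absence of coexisting primal and dual infinite clusters (Lemma~\ref{lemm:coexist}).
\end{enumerate}

\subsection{Sharpness}
We quote the following result from \cite[Theorem~1.2]{DRT}.
Its extension from transitive to quasi-transitive weighted graphs is stated there directly after the theorem.

\begin{theo}[Duminil-Copin, Raoufi and Tassion]\label{theo:DRT}
Consider an infinite, connected, locally finite graph with positive couplings $K_e$ that are invariant under a quasi-transitive group.
For $q\geq1$, take the random-cluster model with weights $e^{\beta K_e}-1$, and let $\beta_c$ be the threshold for an infinite cluster under the wired measure.
If $\beta<\beta_c$, then the probability that a vertex is connected to the boundary of the ball of radius $n$ around it, under the wired measure on that ball, decays exponentially in $n$.
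\end{theo}

\begin{lemm}\label{lemm:sharp}
If a filling $\bG$ is not supercritical, then $\lambda\bG$ is subcritical for every $\lambda\in(0,1)$.
\end{lemm}

\begin{proof}
Choose $\lambda'\in(\lambda,1)$, and put $K_e=\log(1+\lambda'v_e)$.
By (F3), the measure $\phi^1_{\lambda'\bG}$ has no infinite cluster, so $\beta_c\geq1$.
Since there are finitely many edge orbits, some $\beta<1$ satisfies $\lambda v_e\leq e^{\beta K_e}-1$ for all $e$.
A path from $x$ to $\partial(x,n)$ has at least $n$ edges.
Theorem~\ref{theo:DRT}, with monotonicity in the weights and in the domain, therefore shows that $\theta_n(\lambda\bG)$ decays exponentially.
\end{proof}

\subsection{Non-coexistence}
The next result is due to Sheffield \cite{Sheffield}; we use the form given in \cite[Theorem~1.5]{DRT}.

\begin{theo}[Sheffield]\label{theo:Sheffield}
On a locally finite, doubly periodic plane graph, there is no translation-invariant, positively associated random set of edges such that both it and its dual almost surely have exactly one infinite cluster.
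\end{theo}

\begin{lemm}\label{lemm:coexist}
If a filling $\bG$ is supercritical, then $\phi^0_\bG$-almost surely $\eta^*$ has no infinite cluster.
\end{lemm}

\begin{proof}
By (F2), the law of $\eta$ is invariant and ergodic under $M\Z^2$.
It is positively associated, because $\eta$ is an increasing function of $\omega$.
The infinite clusters of $\eta$ correspond to those of $\omega$, so there is exactly one.
Let $\nu$ be the almost surely constant number of infinite clusters of $\eta^*$.
Theorem~\ref{theo:Sheffield} excludes $\nu=1$.
(To work with a simple graph, merge the two copies of each base into an edge that is open when either copy is open.
This affects neither positive association nor the numbers of infinite clusters.)

We exclude $\nu\geq2$ by the argument of Burton and Keane \cite{BK}, applied to squares rather than to single edges.
The dual edges that cross the sides of the triangles in $F(0,m)$ form a finite connected graph $\Gamma_m$, and these graphs exhaust the dual of $\Delta$.
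Closing all edges of the generators in $F(0,m)$ opens all of $\Gamma_m$ and changes no other dual edge.
By finite energy, this modification maps events of positive probability to events of positive probability.

If $2\leq\nu<\infty$, choose $m$ so that $\Gamma_m$ meets all infinite dual clusters with positive probability.
The modification merges them into one, which is a contradiction.

If $\nu=\infty$, choose $m$ so that $\Gamma_m$ meets at least three of them with positive probability.
Then, with positive probability, $\Gamma_m$ is a \emph{trifurcation}: it is fully open, and removing it splits its cluster into at least three infinite parts.
Take a lattice of pairwise disjoint translates of $\Gamma_m$ by elements of $M\Z^2$.
The expected number of trifurcations among those in a square of side $\ell$ has order $\ell^2$.
However, once each trifurcation is contracted to a vertex, the counting argument of \cite{BK} bounds their number by the number of dual vertices along the boundary of the square, which is $O(\ell)$.
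This is again a contradiction, so $\nu=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:critical}}

\begin{proof}[Proof of Theorem~\ref{theo:critical}]
By the isomorphism, $\lambda\bG$ is supercritical if and only if $\lambda\bG^+$ is.

Suppose that $\bG$ is supercritical.
Every infinite cluster contains a node, so some node $x$ satisfies $\phi^1_\bG(x\conn\infty)\geq\phi^0_\bG(x\conn\infty)>0$.
By Corollary~\ref{coro:infinite}, there is an infinite dual cluster with positive probability under $\phi^0_{\bG^+}$.
Since $\bG^+$ is supercritical as well, this contradicts Lemma~\ref{lemm:coexist}.
Hence $\phi^0_\bG$ has no infinite cluster, and Lemma~\ref{lemm:sharp} shows that $\lambda\bG$ is subcritical for all $\lambda<1$.

Now suppose that $\lambda\bG$ is not supercritical for some $\lambda>1$.
Then neither is $\lambda\bG^+$.
By Lemma~\ref{lemm:sharp}, both $\bG$ and $\bG^+$ are subcritical, which contradicts Proposition~\ref{prop:lower}.
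\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $\bG$ be the filling of the parallel or the alternating lattice.
In both cases, $G_{i,k}$ depends only on the parities of $i$ and $k$, and the generators $G$ and $H$ alternate along each column.
The half-turn about $(\frac12,0)$ maps $\tau_{i,k}$ to $\tau_{-i,-k-1}$ and preserves the labels of the corners.
Since
\[
G^+_{-i,-k-1}=G_{-i,-k-2}=G_{i,k},
\]
it induces an isomorphism from $L(\bG)$ to $L(\bG^+)$.
It also permutes the squares $x+[-n,n]^2$ with $x\in\Z^2$, so $\theta_n(\bG)=\theta_n(\bG^+)$.

If $\rho(G)\rho(H)=1$, then $\bG$ is balanced.
By Theorem~\ref{theo:critical}, it is critical and its free measure has no infinite cluster.
Proposition~\ref{prop:lower} gives $\theta_n\geq1/(2n+4)$.

For the other two cases, let $R(\lambda)$ be the value of $\rho(G)\rho(H)$ after all edge weights are multiplied by $\lambda$.
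For each generator, the five entries of its weight vector are polynomials in $\lambda$ with nonnegative coefficients.
Only $A$ has a constant term.
The degree of $C$ exceeds the degrees of the other four, because the full edge set connects the terminals.
Hence $R$ is continuous, $R(\lambda)\to0$ as $\lambda\to0$, and $R(\lambda)\to\infty$ as $\lambda\to\infty$.

If $R(1)<1$, then $R(\lambda)=1$ for some $\lambda>1$.
The filling $\lambda\bG$ is critical by the case already proved, so $\bG$ is subcritical.
If $R(1)>1$, then $\lambda\bG$ is critical for some $\lambda<1$, so $\bG$ is supercritical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:five}]
Let $G$ have the edges $ab$ and $ac$, with weights $v_1$ and $v_2$.
Let $H$ have the edges $ab$, $ac$ and $bc$, with weights $v_3$, $v_4$ and $v_5$, where the last edge is omitted if $v_5=0$.
The parallel lattice of $G$ and $H$ is the bow-tie lattice with the given weights, and
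\[
\rho(G)=\frac{v_1+v_2+v_1v_2}{q+v_1+v_2},\qquad
\rho(H)=\frac{(1+v_5)(v_3+v_4+v_3v_4)}{q+v_3+v_4}.
\]
The first assertion now follows from Theorem~\ref{theo:main}.
For $q=1$, formula \eqref{eq:rho-perc} gives
\[
\rho(G)=\frac{p+r-pr}{1-pr},\qquad \rho(H)=\frac{s+t-st}{(1-u)(1-st)},
\]
so the equation $\rho(G)\rho(H)=1$ is \eqref{eq:SZ}.
\end{proof}

\begin{exam}
Consider percolation with the same probability $p$ on all edges.
Let $G$ be the path with edges $ab$ and $ac$.
Let $H$ have two further vertices $y,y'$ and the five edges $ay$, $ay'$, $yy'$, $yb$, $y'c$.
By \eqref{eq:rho-perc},
\[
\rho(G)=\frac{2p-p^2}{1-p^2},\qquad
\rho(H)=\frac{2p^2+2p^3-5p^4+2p^5}{1-p^3-p^4+p^5}.
\]
So the threshold is the root $0.575716\ldots$ of
\[
1-p^2-5p^3-3p^4+14p^5-8p^6+p^7 .
\]
This is one of the values predicted in \cite[Figure~9]{ZSWS}.
As it exceeds $\frac12$, the derivation given there needs a negative probability.

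For non-planar examples, take the complete bipartite graph $K_{3,m}$, with the terminals as the part of size three.
Put $\alpha=1-2p^2+p^3$ and $\gamma=1-3p^2+2p^3$.
A given terminal is separated from the other two with probability $\alpha^m$, and all three are separated with probability $\gamma^m$.
Hence the lattices built from $K_{3,m}$ and $K_{3,\ell}$ are critical exactly when
\[
(1-\alpha^m)(1-\alpha^\ell)=(2\alpha^m-\gamma^m)(2\alpha^\ell-\gamma^\ell).
\]
\end{exam}

\begin{rema}
Theorem~\ref{theo:critical} also gives critical models with arbitrarily many different generators.
For instance, let $(H_j)_{j\in\Z}$ be a periodic sequence of generators with $\rho(H_j)\rho(H_{j+1})=1$ for all $j$, and put $G_{i,k}=H_{k-i}$.
This filling is balanced, and its shift is a horizontal translate of it.
It is therefore critical for the cluster weight $q\geq1$ used to define $\rho$.
\end{rema}

\end{document}
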